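\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\FF{\mathbb{F}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Ql{\overline{\QQ}_\ell}
\newcommand\kb{\overline{k}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\fra{\mathfrak{a}}
\newcommand\frg{\mathfrak{g}}
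\newcommand\frh{\mathfrak{h}}
\newcommand\frl{\mathfrak{l}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frp{\mathfrak{p}}
\newcommand\frs{\mathfrak{s}}
\newcommand\frt{\mathfrak{t}}
\newcommand\frz{\mathfrak{z}}
\newcommand\aut{\mathfrak{aut}}
\newcommand\xch{\mathbb{X}^*}
\newcommand\xco{\mathbb{X}_*}
\newcommand\g{\gamma}
\newcommand\ph{\varphi}
\newcommand\la{\lambda}
\newcommand\sg{\langle\mathrm{sgn}\rangle}
\newcommand\AI{\mathrm{AI}}
\newcommand\Bun{\mathrm{Bun}}
\newcommand\Fr{\mathrm{Fr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\res{res}

\title[Indecomposable $G$-bundles in small characteristic]{Counting absolutely indecomposable $G$-bundles in small characteristic}
\author{Claude}
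\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jakob and Yun expressed the number of absolutely indecomposable $G$-bundles on a curve over $\FF_q$ through the cohomology of stable parabolic Higgs bundles, provided that $q$ is large and that the characteristic $p$ exceeds an ineffective bound depending on $G$ and the genus. We prove their formula for all $q$ and all pretty good $p$. For semisimple $G$ this range is optimal: at every other prime, the constancy of cohomology that defines the Weyl group action in the formula fails. We also prove a second formula, which needs no marked point and uses ordinary semistable Higgs bundles. For semisimple $G$ it too holds exactly at the pretty good primes, and a variant of it computes the count at all good primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The counting problem}
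Fix a finite field $k=\FF_q$ of characteristic $p$, a connected reductive $k$-group $G$, possibly non-split, and a smooth projective geometrically connected curve $X/k$ of genus $g$. Write $C_G$ for the largest central torus of $G$. A $G$-bundle $\cE$ on $X_{\kb}$ is \emph{indecomposable} if $C_G$ is a maximal torus of $\Aut(\cE)$. Let $\Bun_G^\g$ be a geometric component of $\Bun_G$ defined over $k$. We want to count the set $\AI^\g_{G,X}(k)$ of isomorphism classes of indecomposable bundles in this component that descend to $X$.

For $\GL_n$, this number was related to Higgs bundles by Schiffmann \cite{Sch} in the coprime case, and by Mozgovoy--Schiffmann \cite{MS} and Dobrovolska--Ginzburg--Travkin \cite{DGT} in all degrees. Jakob and Yun \cite[Theorem 1.2.2]{JY} found a formula for general $G$. They need $q$ to be large, and $p$ to exceed a bound depending on $G$ and $g$. That bound comes from spreading out from characteristic zero and is not effective, and they ask for an explicit one \cite[Remark 1.2.5]{JY}. We know of no published removal of these restrictions. Nam \cite{Nam} has since studied the related problem of flags on the trivial bundle over $\mathbb{P}^1$.

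Following Herpel \cite{Her}, call $p$ \emph{pretty good} for $G$ if it is good and the groups $\xch(ZG)$ and $\pi_1(G)$ are free of $p$-torsion. All primes are pretty good for $\GL_n$. For almost simple $G$ the condition reads as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
$A_{n-1}$ & $B_n,C_n,D_n$ & $G_2,F_4,E_6,E_7$ & $E_8$\\ \hline
$p\nmid n$ & $p>2$ & $p>3$ & $p>5$
\end{tabular}
\end{center}
We show that this is the only hypothesis needed, and that it cannot be weakened.

\subsection{The main results}
Let $T\subset B$ be a Borel pair over $k$, with Weyl group $W$ and flag variety $\cB$. Put
\[
\frz=\Lie C_G,\qquad V=(\frt/\frz)^*,\qquad d=(g-1)\dim G+\dim\cB+\dim C_G .
\]
Let $x\in X(k)$. A \emph{parabolic Higgs bundle} consists of a $G$-bundle $\cE$, a Borel reduction (a \emph{flag}) of $\cE_x$, and a section $\ph$ of $\cE(\frg^*)\otimes\omega_X(x)$ whose residue kills the nilradical of the flag. The residue then defines a point of $\frt^*$, which lies in $V$ by the residue theorem.

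Let $\theta$ be a generic point of the fundamental alcove (\S\ref{ss:setup}). Let $\cM^\g$ be the stack of $\theta$-stable parabolic Higgs bundles over $\Bun_G^\g$, with $C_G$ removed from all automorphism groups. Write $\phi:\cM^\g\to V$ for the residue map, $\cM^\g(\la)$ for its fibers, and $\cN^\g$ for the zero fiber of the Hitchin map.

Over a dense open subset $V^\circ\subset V$ stability is automatic, and Springer theory makes $R^i\phi_!\Ql$ equivariant under $W$. If this sheaf is constant on all of $V_{\kb}$, then
\begin{equation}\label{eq:action}
H^i_c(\cM^\g(0))=\Gamma(V^\circ_{\kb},R^i\phi_!\Ql)
\end{equation}
acquires an action of $W$. This is the action used in \cite[\S5.3]{JY}. The right side of \eqref{eq:action} also carries a Frobenius operator $\Fr$. It is the usual one if $\theta$ is fixed by Frobenius, for instance if $G$ is split. In general, a power of it is the usual one over a splitting field of $G$.

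\begin{theorem}\label{th:A}
Let $p$ be pretty good for $G$, and let $q$ be any power of $p$. Then $\cM^\g$ is a smooth Deligne--Mumford stack, the sheaves $R^i\phi_!\Ql$ are constant on $V_{\kb}$, and $H^i_c(\cM^\g(0))$ is pure of weight $i$. Moreover
\[
\#\AI^\g_{G,X}(k)=q^{-d}\Tr\bigl(\Fr,H_c^*(\cM^\g(0))\sg\bigr)=q^{d}\Tr\bigl(\Fr,H_*(\cN^\g)\sg\bigr).
\]
\end{theorem}

Here $\sg$ is the sign-isotypic part, and traces are alternating.

Our second formula needs no rational point. By a \emph{$k$-Levi subgroup} we mean the centralizer of a $k$-torus of $G$; there are finitely many. For such an $L$, let $\Bun_L^\g$ be the stack of $L$-bundles whose slope is central in $G$ and whose induced $G$-bundle lies in $\Bun_G^\g$. Define $\AI^\g_{L,X}(k)$ accordingly. Let $\cH_L^\g$ be the stack of semistable $L$-Higgs bundles over $\Bun_L^\g$, without poles or flags. Put
\[
h_L=q^{(1-g)\dim L}\int_{\cH_L^\g(k)}1,\qquad
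c_L=\frac{\#L(k)}{\#G(k)}\cdot\frac{q^{\dim C_L}}{\#C_L(k)},
\]
and let $\delta(\cE)=\dim\Lie\Aut(\cE)-\dim\Aut(\cE)$.

\begin{theorem}\label{th:B}
Let $p$ be good for $G$. All sums over $L$ run over the set of $k$-Levi subgroups.
\begin{enumerate}
\item We have $h_G=\sum_Lc_L\sum_{\cE\in\AI^\g_{L,X}(k)}q^{\delta(\cE)}$.
\item If $p$ is pretty good, then
\begin{equation}\label{eq:B}
h_G=\sum_Lc_L\,\#\AI^\g_{L,X}(k).
\end{equation}
With $m(L)$ the M\"obius function of the interval $[L,G]$ of $k$-Levi subgroups,
\begin{equation}\label{eq:Binv}
\#\AI^\g_{G,X}(k)=\frac{\#C_G(k)}{q^{\dim C_G}}\sum_Lm(L)\frac{\#L(k)}{\#G(k)}\,h_L .
\end{equation}
\item Let $G'$ be a connected reductive $k$-group with the same adjoint group as $G$, whose center is a torus and whose derived group is simply connected. Let $L'\subset G'$ correspond to $L$. Then \eqref{eq:B} and \eqref{eq:Binv} hold at every good prime, provided that $h_L$ is formed with Higgs fields in $\cE(\frl'^*)\otimes\omega_X$ and multiplied by $q^{-g(\dim G'-\dim G)}$.
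\end{enumerate}
\end{theorem}

A group $G'$ always exists, for example $(G^{\mathrm{sc}}\times T^{\mathrm{sc}})/ZG^{\mathrm{sc}}$. Thus (3) computes the count in type $A$ in every characteristic. For $\GL_n$, \eqref{eq:B} is a form of the plethystic identity of \cite{MS}.

\begin{theorem}\label{th:C}
For semisimple $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] The prime $p$ is pretty good for $G$.
\item[(b)] The sheaves $R^i\phi_!\Ql$ are constant on $\frt^*_{\kb}$, for all pointed curves over finite extensions of $k$, all $\g$, and all generic $\theta$.
\item[(c)] Formula \eqref{eq:B} holds for all curves over finite extensions of $k$ and all $\g$.
\end{enumerate}
\end{theorem}

\begin{remark}
So outside the range of Theorem \ref{th:A}, the construction \eqref{eq:action} of the $W$-action breaks down. Formula \eqref{eq:B}, which makes sense in any characteristic, is then false. This does not exclude some different cohomological expression for the count at bad primes, and we have not found one.
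\end{remark}

\subsection{Sketch of the proofs}
For Theorem \ref{th:A} we keep the strategy of \cite{JY}, which goes back to Crawley-Boevey and Van den Bergh \cite{CBvdB}: count Higgs bundles with generic residue using a selection function, then deform the residue to zero. Two steps of \cite{JY} need large $p$: the use of $\mathfrak{sl}_2$-triples, and the reduction of properness to characteristic zero. We replace both using one fact, Lemma \ref{l:exp}. It says that a nilpotent infinitesimal symmetry of a Higgs field integrates to an actual symmetry. This makes automorphism groups smooth and canonical reductions rigid, and rigidity lets us run Langton's method \cite{La} in the form given by Heinloth \cite{He1}. The condition on $q$ disappears because both sides are exponential sums in the degree of the field.

For Theorem \ref{th:B} we integrate $\#\Lie\Aut(\cE)$ over a truncation of $\Bun_G$ in two ways. One sorts bundles by maximal tori of their automorphism groups. The other uses Serre duality and sorts Higgs bundles by their canonical reductions. Both answers are polynomial in the truncation parameter, and we compare constant terms. This device comes from the trace formula; for $\GL_n$ see Chaudouard \cite{Ch} and Yu \cite{Yu}.

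For Theorem \ref{th:C} we use bundles whose automorphism group contains $\mu_p$ but no torus. They make the number of points of $\cM^\g(\la)$ jump along a hyperplane.

\subsection{Convention}
Cohomology is taken over $\kb$ with coefficients in $\Ql$, $\ell\ne p$. An integral over a groupoid is the sum over isomorphism classes weighted by $1/\#\Aut$. We use the trace formula for stacks \cite{Be2}. Centralizers and automorphism groups are group schemes. The bundle associated with a representation $U$ is $\cE(U)$, and $\aut(\cE)=H^0(\cE(\frg))$.

A cocharacter $\eta$ defines weight spaces $\frg_j$ and $\frg^*_j$, and opposite parabolics $P=LN$ and $P^-=LN^-$ with $\frn=\frg_{>0}$. Thus $\frn^\perp=\frg^*_{\ge0}$ and $\frl^*=\frg^*_0$.

Let $\fra=\xco(T/C_G)_\RR$, with a rational inner product invariant under $W$ and $\Fr$. For a Levi subgroup $L$ put $\fra_L=\xco(C_L/C_G)_\RR$, and let $\fra_P^+\subset\fra_L$ be the open cone where the roots of $\frn$ are positive. Good and pretty good primes for $G$ remain so for $L$ \cite[\S1.5]{JY}. Every $G$-bundle on a curve over an algebraically closed field is generically trivial \cite[8.6]{BoSp}.

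\section{Lie-theoretic preparations}

No curve appears in this section.

\subsection{Integrating nilpotent elements}
Here the ground field is algebraically closed. An element of $\frg$ or $\frg^*$ is \emph{nilpotent} if its geometric orbit closure contains $0$.

\begin{lemma}\label{l:exp}
Let $P=LN$ be defined by a cocharacter.
\begin{enumerate}
\item Suppose that $p$ is good, or that $\frn=\frg_1$. There is a $P$-equivariant isomorphism of varieties $e:\frn\to N$, with $e(0)=1$ and $de_0=\mathrm{id}$, such that
\begin{equation}\label{eq:fix}
\ad^*(a)v=0\quad\Longrightarrow\quad\Ad^*(e(a))v=v
\end{equation}
for all $a\in\frn$ and $v\in\frl^*$. If $p$ is pretty good, this holds for all $v\in\frg^*$.
\item Suppose that $p$ is pretty good, and let $F$ be any extension field. Each nilpotent element of $\frg(F)$ or $\frg^*(F)$ has positive weight for some cocharacter of $G_F$.
\end{enumerate}
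\end{lemma}

\begin{proof}
(1) If $\frn=\frg_1$, then $N$ is the vector group $\frn$ and the weights on $\frg^*$ lie in $\{0,\pm1\}$. For $v\in\frl^*$ the map $u\mapsto\Ad^*(u)v-v$ is $\Gm$-equivariant, hence linear. This gives \eqref{eq:fix}.

Now let $p$ be good. Form $G^\natural$ from $G^{\mathrm{sc}}$ by replacing each factor $\SL_n$ with $\GL_n$. Then $\frg^\natural\cong\frg^{\natural*}$ equivariantly, and there is an equivariant morphism $f:G^\natural\to\frg^\natural$ with $f(1)=0$ and $df_1=\mathrm{id}$; see \cite[I.5]{SS} and \cite[\S9.3]{BR}. On attracting loci it gives a map $N\to\frn$. This is a map of affine spaces with positive $\Gm$-weights which is bijective on tangent spaces at the origin, so it is an isomorphism. Let $e$ be its inverse, and put $u=e(a)$.

The \'etale locus of $f$ is open, stable under conjugation, and contains $1$. Hence it contains $u$. If $b\in\frg^\natural$ and $[b,a]=0$, then $df_u$ kills the value at $u$ of the conjugation vector field of $b$. So this value vanishes, that is, $\Ad(u)b=b$. This proves \eqref{eq:fix} for all $v\in\frg^{\natural*}$.

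To pass to $G$, differentiate the commutator map $G^{\mathrm{ad}}\times G^{\mathrm{ad}}\to G^{\mathrm{sc}}$. This factors $\ad(a)$ and $\Ad(u)-1$ as $\frg\to\frg^{\mathrm{ad}}\to\frg^{\mathrm{sc}}\to\frg$, with middle maps $\beta_a$ and $\beta_u$ that are the same for $G$ and $G^\natural$. For $G^\natural$ the first arrow is surjective and the last is injective. Hence a linear form on $\frg^{\mathrm{sc}}$ that kills the image of $\beta_a$ kills that of $\beta_u$.

It remains to see that $\ad^*(a)v=0$ implies $v\circ\beta_a=0$. If $p$ is pretty good, then $ZG$ is smooth and $\frg\to\frg^{\mathrm{ad}}$ is surjective. If $v\in\frl^*$, take $T\subset L$. Then $\frg^{\mathrm{ad}}$ is spanned by $\frt^{\mathrm{ad}}$ and the image of $\frg$, and $v$ kills $\beta_a(\frt^{\mathrm{ad}})\subset\frn$.

(2) For $G^\natural$, whose adjoint orbits are separable, this is McNinch's theorem on rational associated cocharacters \cite[Theorem 26]{McN}. The maps from $\frg^{\mathrm{sc}}$ to $\frg$ and $\frg^\natural$ are injective, and so are those from $(\frg^{\mathrm{ad}})^*$ to $\frg^*$ and $\frg^{\natural*}$. Their images are submodules containing all nonzero weight spaces. They therefore identify the nilpotent elements, and the claim transfers to $G$.
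\end{proof}

\subsection{Sums over maximal tori}
Let $H$ be a smooth connected affine $k$-group of rank $r$, whose Cartan subgroups have dimension $c$.

\begin{lemma}\label{l:tori}
The group $H$ has $q^{\dim H-c}$ maximal tori $A$ defined over $k$. If a function $f$ on $\frh(k)$ depends only on the semisimple part, then
\[
\sum_{a\in\frh(k)}f(a)=q^{c-r}\sum_A\ \sum_{s\in(\Lie A)(k)}f(s).
\]
\end{lemma}

\begin{proof}
For reductive $H$, both the maximal $k$-tori \cite[14.16]{St} and the nilpotent elements of $\frh(k)$ \cite{Sp} number $q^{\dim H-r}$. In general, the maximal tori over a given one in $H/R_uH$ form a homogeneous space of $R_uH$ with connected stabilizers. This gives the first claim. Nilpotence can be tested in the reductive quotient, so $\frh(k)$ always has $q^{\dim H-r}$ nilpotent elements.

For semisimple $s$, the connected centralizer $H_s$ is smooth, and its maximal tori are the maximal tori $A\subset H$ with $s\in\Lie A$ \cite[9.1, 11.8]{Bo}. So $f(s)$ occurs $q^{\dim H_s-r}$ times on the left and $q^{\dim H_s-c}$ times in the double sum.
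\end{proof}

\subsection{Selection functions}\label{ss:sel}
Let $p$ be pretty good. We recall the Springer theory we need from \cite[\S\S3.1, 3.5]{JY}. For $w\in W$ put $\frt_w=\{y\in\frt(\kb):\Fr(y)=wy\}$. Let $\cB_a^y$ and $\cB_v^\la$ be the fibers of the Grothendieck alterations over $(a,y)\in\frg\times\frt$ and $(v,\la)\in\frg^*\times\frt^*$. For rational $a,v$, for $y\in\frt_w$, and for $\Fr(\la)=w\la$, put
\[
S_w(a,y)=\Tr(\Fr\circ w,H^*(\cB^y_a)),\qquad S^*_w(v,\la)=\Tr(\Fr\circ w,H^*(\cB_v^\la)).
\]
The $W$-invariants in $\bigoplus_yH^*(\cB_a^y)$ are the constants in degree $0$. For a nontrivial additive character $\psi$ of $k$, the compatibility of Springer actions with the Fourier transform gives
\begin{equation}\label{eq:FT}
\sum_{a\in\frg(k)}\sum_{y\in\frt_w}S_w(a,y)\,\psi(\la(y)-v(a))=\sgn(w)\,q^{\dim B}\,S_w^*(v,\la).
\end{equation}

Let $V^\circ\subset V$ consist of the forms that vanish on no element of the finite set $(\xco(T)\otimes\FF_p)\setminus\frz$. This open set is defined over $k$ and stable under $W$. Its points are nonzero on the Lie algebra of any subtorus of $T$ strictly containing $C_G$. The next lemma is a shortened version of the construction in \cite[\S\S3.4, 3.6]{JY}.

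\begin{lemma}\label{l:sel}
Suppose that $q>\#W\cdot p^{\dim T}$. There are $\la_w\in V^\circ(\kb)$ with $\Fr(\la_w)=w\la_w$ for which the functions
\[
\kappa_w(a)=\sum_{y\in\frt_w}S_w(a,y)\psi(\la_w(y)),\qquad \xi=\frac1{\#W}\sum_w\kappa_w
\]
have the following properties. The function $\xi$ depends only on the semisimple part, equals $1$ on $\frz(k)$, and sums to zero over $(\Lie A)(k)$ for every $k$-torus $A\supsetneq C_G$.
\end{lemma}

\begin{proof}
Let $U\subset\frt(\kb)$ be the $k$-span of all the $\frt_w$. For a $k$-linear form $\Lambda$ on $U/\frz(k)$, let $\la_w$ be the $\kb$-linear extension of $\Lambda|_{\frt_w}$. The conditions $\la_w\in V^\circ$ exclude fewer than $q$ proper subspaces, so some $\Lambda$ meets them all.

Let $O(a)\subset\frt(\kb)$ be the $W$-orbit conjugate to the semisimple part of $a$. For $y\in O(a)$, the $w$ with $y\in\frt_w$ form a coset of the stabilizer $W_y$. The sum of $S_w(a,y)$ over this coset is $\#W_y$, by the description of the invariants. Hence $\xi(a)$ is the average of $\psi\circ\Lambda$ over $O(a)$. This gives the first two properties.

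Given $A$, choose an inner automorphism $j$ over $\kb$ that carries a maximal $k$-torus containing $A$ to $T$. On $(\Lie A)(k)$ we have $\xi=\frac1{\#W}\sum_{u\in W}\psi\circ\Lambda\circ uj$. Each $uj$ maps $(\Lie A)(k)$ into some $\frt_w$, and $\la_w$ is nonzero on the image. So each summand is a nontrivial character.
\end{proof}

\section{Canonical reductions and automorphism groups}

The characteristic is arbitrary in this section unless stated otherwise.

\subsection{The setting}\label{ss:setup}
We treat two cases at once. In the \emph{plain case}, $\cX=X$ and $\cL=\omega_X$.

In the \emph{parabolic case}, we work over a field that splits $G$. A point $\theta$ of the open fundamental alcove in $\xco(T)_\RR$ is \emph{generic} if no point of $\theta+\xco(T)$ projects to $0\in\fra_L$ for a proper Levi subgroup $L\supset T$. A small change of a generic $\theta$ does not affect stability. So we may assume that $\theta=\eta_0/n_0$ with $\eta_0$ integral and $p\nmid n_0$, and that $w\theta-\theta\notin\xco(T)$ for $w\ne1$. The centralizer of $\eta_0(\mu_{n_0})$ is then $T$. Let $\cX$ be the $n_0$-th root stack of $(X,x)$, with stacky point $\tilde x$, and let $\cL=\omega_\cX(\tilde x)$, the pullback of $\omega_X(x)$.

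We consider only $G$-bundles on $\cX$ of \emph{type $\theta$}, meaning that the restriction to $\tilde x$ is locally given by $\eta_0|_{\mu_{n_0}}$. They are equivalent to flagged bundles on $X$ by the usual modification by $z^{-\eta_0}$, where $z^{n_0}$ is a coordinate at $x$; compare \cite{BS}. Indeed, $\mu_{n_0}$ is linearly reductive, so such bundles are locally standard on the formal disc. And one sees in the big cell that $z^{-\eta_0}G[\![z]\!]z^{\eta_0}\cap G(\!(z^{n_0})\!)$ is the Iwahori subgroup. Under this equivalence parabolic Higgs fields become sections of $\cE(\frg^*)\otimes\cL$, the map $\phi$ becomes evaluation at $\tilde x$, and the $\theta$-degrees of \cite[\S5.3]{JY} become ordinary degrees.

In both cases a \emph{Higgs bundle} is a pair $(\cE,\ph)$ on $\cX$ with $\ph\in H^0(\cE(\frg^*)\otimes\cL)$. Put $D_G=-\chi(\cE(\frg))$. This is $(g-1)\dim G$ in the plain case and $(g-1)\dim G+\dim\cB$ in the parabolic case.

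A reduction $\cE_P$ is \emph{compatible} with $\ph$ if $\ph$ lies in $\cE_P(\frn^\perp)\otimes\cL$. It then has a Levi quotient $(\cE_L,\ph_L)$. The slope $\mu(\cE_P)=\mu(\cE_L)\in\fra_L$ is defined by $\langle\chi,\mu\rangle=\deg\cE_P(\chi)$ for characters $\chi$ of $P/C_G$.

In the parabolic case, evaluation at $\tilde x$ gives a homomorphism $\Aut(\cE)\to T$. Let $\frs(\cE)\subset\frt$ be the image of $\aut(\cE)$. It is a restricted subalgebra, so it is spanned by elements of $\xco(T)\otimes\FF_p$. Serre duality for $\omega_\cX\subset\cL$ gives
\begin{equation}\label{eq:res}
\#\{\ph:\phi(\ph)=\la\}=
\begin{cases}q^{D_G}\#\aut(\cE)&\text{if }\la|_{\frs(\cE)}=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
At $\tilde x$, a parabolic reduction singles out a parabolic $P\supset T$, and its Levi quotient is then an $L$-bundle of type $\theta$. If the reduction is compatible with $\ph$, then $\ph_L$ has the same residue as $\ph$, and this residue kills $\Lie C_L$ by \eqref{eq:res}. In particular, a Higgs bundle with residue in $V^\circ$ has no proper compatible reduction.

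\subsection{Canonical reductions}
In this subsection and the next, the ground field is algebraically closed. A \emph{filtration} of $\cE$ is a pair $\sigma=(\nu,\cE_P)$, with $P$ standard and $\nu\in\fra_P^+$. Put $\deg\sigma=(\nu,\mu(\cE_P))$ and $f(\sigma)=\deg\sigma-\frac12|\nu|^2$. A Higgs bundle is \emph{semistable} (\emph{stable}) if $\deg\sigma\le0$ ($<0$) for all nonzero compatible $\sigma$. In the parabolic case the two notions agree, because $\theta$ is generic. The following is Behrend's convexity argument \cite{Be1}, adapted to our setting.

\begin{lemma}\label{l:HN}
The function $f$ has a unique maximum on compatible filtrations. Call it the canonical filtration, and denote its first entry by $\nu(\cE,\ph)$.
\begin{enumerate}
\item A compatible $(\nu,\cE_P)$ is canonical if and only if $\mu(\cE_P)=\nu$ and $(\cE_L,\ph_L)$ is semistable. In particular $\max f=\frac12|\nu(\cE,\ph)|^2$.
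\item Every compatible $\sigma=(\nu,\cE_P)$ satisfies $\deg\sigma\le(\nu,\nu(\cE,\ph))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairings of slopes with fundamental weights are discrete and bounded above, so a maximum exists.

Filtrations are the points of the vector building of the generic fiber of $\cE$. Any two lie in the apartment of a split maximal torus $T'$. Each Borel subgroup $B'\supset T'$ gives a Borel reduction, whose slope $\mu_{B'}$ we view in this apartment. Let $\chi$ be dominant for $B'$. The highest weight line in the representation of highest weight $\chi$ spans a line subbundle of degree $\langle\chi,\mu_{B'}\rangle$. For any other $B''\supset T'$, this line maps nontrivially to a graded piece of weight $\chi$ of a $B''$-stable flag. So $\langle\chi,\mu_{B'}\rangle\le\langle\chi,\mu_{B''}\rangle$, and $\deg\sigma=\min_{B''}(\sigma,\mu_{B''})$ is concave on the apartment. The compatible filtrations in the apartment form a convex cone, cut out by the $T'$-weights of $\ph$. Thus $f$ is strictly concave there, and the maximum is unique.

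A segment leaving $(\nu,\cE_P)$ begins with filtrations $(\nu+\epsilon\nu',\cE_Q)$. Here $\nu'$ is dominant for $L$, and $\cE_Q\subset\cE_P$ comes from a reduction of $\cE_L$ to the parabolic defined by $\nu'$. It is compatible with $\ph$ exactly when that reduction is compatible with $\ph_L$. The derivative of $f$ along the segment is $(\nu',\mu(\cE_Q)-\nu)$. By concavity, we are at the maximum exactly when all these derivatives are $\le0$. Separating the components of $\nu'$ in $\fra_L$ and $\fra_L^\perp$ gives (1).

For (2), work in an apartment containing $\sigma$ and the maximum $\sigma_0$. There $\deg(\sigma_0+\epsilon\sigma)\ge\deg\sigma_0+\epsilon\deg\sigma$. Maximality gives $\deg\sigma\le(\sigma,\sigma_0)\le(\nu,\nu(\cE,\ph))$.
\end{proof}

Write $\nu(\cE)=\nu(\cE,0)$. If $\cE$ is induced from an $L$-bundle $\cE_L$, its canonical filtration is fixed by $C_L$, and so lies in an apartment coming from $\cE_L$. Consequently
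\begin{equation}\label{eq:ind}
\nu(\cE)\text{ is $W$-conjugate to }\mu(\cE_L)+\nu(\cE_L),
\end{equation}
where $\nu(\cE_L)$ is computed for the group $L$ and lies in the span of its coroots.

\subsection{Truncation}
Let $\rho^\vee$ be the half sum of the positive coroots, and let $\Pi\subset\fra$ be the convex hull of $W\rho^\vee$.

\begin{lemma}\label{l:trunc}
The following hold for all large $n$.
\begin{enumerate}
\item The bundles in a given component with $\nu(\cE)\in n\Pi$ form a bounded family, which contains all the indecomposable ones.
\item $\nu(\cE,\ph)\in n\Pi$ if and only if $\nu(\cE)\in n\Pi$.
\item If $\cE$ is induced from an indecomposable $\cE_L$, then $\nu(\cE)\in n\Pi$ if and only if $\mu(\cE_L)\in n\Pi$.
\end{enumerate}
In particular, the semistable Higgs bundles over a component form a bounded family.
\end{lemma}

\begin{proof}
By Harder \cite[\S2.2]{Ha}, every bundle has a Borel reduction whose degrees on the simple roots are bounded below in terms of $g$ alone. Passing to $\theta$-degrees changes them by a bounded amount. For a semistable bundle, the slope of such a reduction is also a nonpositive combination of simple coroots, so it is bounded. Apply this to the Levi quotient of the canonical reduction of $\cE$. We find that the canonical reduction has a Borel refinement whose slope is at bounded distance from $\nu(\cE)$. Since $B$-bundles of a given degree form a bounded family, boundedness in (1) follows.

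Suppose now that $\langle\alpha_i,\nu(\cE)\rangle$ is large for a simple root $\alpha_i$, and let $\cE_{P_i}$ be the resulting maximal parabolic reduction. Then $\cE_{P_i}(\frn_i)$ is filtered by line bundles of large degree. Hence $H^0(\cE_{P_i}(\frn_i^*)\otimes\cL)=0$, so $\cE_{P_i}$ is compatible with every Higgs field. Also $H^1$ of the graded pieces of $\cE_{P_i}(\frn_i)$ vanishes, so $\cE$ reduces to $L_i$. Thus $\nu$ is bounded on indecomposable bundles, which completes (1).

Let $\varpi_i\in\fra$ be the basis dual to the simple coroots. If $\nu$ is dominant and $\nu\notin n\Pi$, there is an $i$ with
\begin{equation}\label{eq:wall}
(\varpi_i,\nu)>(\varpi_i,n\rho^\vee)\quad\text{and}\quad\langle\alpha_i,\nu\rangle>n.
\end{equation}
To see this, write $v=\nu-n\rho^\vee=\sum c_i\alpha_i^\vee$ and $v_+=\sum_{c_i>0}c_i\alpha_i^\vee\ne0$, and note that $(v,v_+)\ge(v_+,v_+)>0$.

For (2), suppose one of the two vectors lies outside $n\Pi$, and choose $i$ for it as in \eqref{eq:wall}. Its canonical filtration gives a $P_i$-reduction compatible with both $0$ and $\ph$. By Lemma \ref{l:HN}(2), the other vector also lies outside $n\Pi$.

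For (3), use \eqref{eq:ind}. If $\nu(\cE)\in n\Pi$, averaging over the Weyl group of $L$ shows that $\mu(\cE_L)\in n\Pi$. Otherwise conjugate $L$ so that $\nu=\mu(\cE_L)+\nu(\cE_L)$ is dominant, and choose $i$ as in \eqref{eq:wall}. The roots of $L$ take bounded values on $\nu$, by (1) for $L$, so they do not involve $\alpha_i$. Hence $(\varpi_i,\mu(\cE_L))=(\varpi_i,\nu)$, and $\mu(\cE_L)\notin n\Pi$.
\end{proof}

\subsection{Automorphism groups}\label{ss:aut}
We use the following facts from \cite[\S\S4.1, 4.4]{JY}, valid over $\kb$ in any characteristic. Let $A\subset\Aut(\cE)$ be diagonalizable. Evaluation at a point of $\cX$ gives a closed embedding $j:A\to G$, whose conjugacy class is independent of the point. The trivializations in which $A$ acts through $j$ form a reduction of $\cE$ to the centralizer of $jA$.

If $A$ is a maximal torus of $\Aut(\cE)$, we get a reduction $\cE_L$ to a Levi subgroup, and $\Aut(\cE_L)$ is the centralizer of $A$. Maximality shows that $jA=C_L$ and that $\cE_L$ is indecomposable. Conversely, if $\cE_L$ is indecomposable, then $C_L$ is a maximal torus in the automorphism group of the induced bundle.

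\begin{lemma}\label{l:Hua}
Let $\cE$ be defined over $k$, and let $A$ run over the maximal tori of $\Aut(\cE)$ defined over $k$. Then
\[
q^{\dim\Aut(\cE)}=\sum_Aq^{\dim\Aut(\cE)^A},\qquad \#\aut(\cE)\ge\sum_A\#\aut(\cE)^A .
\]
The inequality is an equality if $p$ is good.
\end{lemma}

\begin{proof}
Put $H=\Aut(\cE)^\circ_{\mathrm{red}}$. By Lemma \ref{l:tori}, the number of tori is $q^b$, where $b$ is the dimension of the sum of the nonzero $A$-weight spaces in $\frh$. This gives both formulas. Over $\kb$, the nonzero weight part of $\aut(\cE)$ is $H^0(\cE_L(\frn))\oplus H^0(\cE_L(\frn^-))$. If $p$ is good, an element $a$ of either summand is tangent to the curve $z\mapsto e(za)$ in $H$. So this part lies in $\frh$, and equality holds.
\end{proof}

Write $\Bun_G^\g(k)^{\AI}$ for the groupoid of absolutely indecomposable bundles on $X$. For such a bundle, $\#\Aut(\cE)^\circ(k)=\#C_G(k)\,q^{\dim\Aut(\cE)-\dim C_G}$. By Lang's theorem, the sum of $1/\#\pi_0(\Aut\cE)(k)$ over the $k$-forms of a given geometric bundle is $1$ \cite[\S5.1]{JY}. Therefore
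\begin{equation}\label{eq:mass}
\int_{\Bun_G^\g(k)^{\AI}}\#\aut(\cE)=\frac{q^{\dim C_G}}{\#C_G(k)}\sum_{\cE\in\AI^\g_{G,X}(k)}q^{\delta(\cE)}.
\end{equation}
With the integrand $q^{\dim\Aut(\cE)}$, the same holds without the factors $q^{\delta(\cE)}$.

The next statement is proved for $\ph=0$ in \cite[\S4.5]{JY}. Lemma \ref{l:exp} lets the argument carry a Higgs field.

\begin{prop}\label{p:smooth}
If $p$ is pretty good, then $\Aut(\cE,\ph)$ is smooth for every Higgs bundle.
\end{prop}

\begin{proof}
Work over an algebraically closed field. By Jordan decomposition, the Lie algebra of $\Aut(\cE,\ph)$ is spanned by nilpotent elements and by elements with $a^{[p]}=a$. We show that both kinds are tangent to the reduced subgroup.

A nilpotent $a$ is a section of $\cE_P(\frn)$ for some reduction $\cE_P$, by Lemma \ref{l:exp}(2) at the generic point. By Lemma \ref{l:exp}(1), $z\mapsto e(za)$ is a curve in $\Aut(\cE,\ph)$ with tangent vector $a$.

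A nonzero $a$ with $a^{[p]}=a$ is tangent to a subgroup $\mu_p$. Since $p$ is good and $\pi_1(G)$ has no $p$-torsion, the centralizer $L$ of $\mu_p$ in $G$ is a Levi subgroup \cite[\S3.3]{JY}. The bundle reduces to $L$, and the invariant section $\ph$ lies in $\cE_L(\frl^*)\otimes\cL$. As $ZL$ is smooth, $\mu_p\subset C_L\subset\Aut(\cE,\ph)$.
\end{proof}

\subsection{Unstable strata}
Let $(\cE_L,\ph_L)$ be semistable with $\mu(\cE_L)\in\fra_P^+$. Consider the complexes, in degrees $0$ and $1$,
\[
\cC_j=\bigl[\cE_L(\frg_j)\to\cE_L(\frg^*_j)\otimes\cL\bigr],\qquad a\mapsto\ad^*(a)\ph_L,
\]
and put $\varepsilon(\cE_L,\ph_L)=\sum_{j<0}\dim H^0(\cC_j)$. For $\ph_L=0$, the vanishing of $\varepsilon$ is closely tied to Behrend's conjecture; see \cite{He2} for bounds and for a counterexample at a bad prime.

\begin{lemma}\label{l:strata}
\begin{enumerate}
\item If $p$ is good or $\frn=\frg_1$, then $\varepsilon(\cE_L,\ph_L)=0$.
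\item If $p$ is good, the canonical reduction of any Higgs bundle is preserved by the whole group scheme $\Aut(\cE,\ph)$.
\item Over $k$, the groupoid of compatible pairs $(\cE_P,\ph)$ with Levi quotient $(\cE_L,\ph_L)$ has volume at most $q^{D_G-D_L+\varepsilon}$. Equality holds if $\varepsilon=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in H^0(\cE_L(\frn^-))$ kill $\ph_L$. By Lemma \ref{l:exp}, $e(a)$ is an automorphism of the induced $G$-Higgs bundle. It preserves the canonical reduction, which is $\cE_L\times^LP$. Since $N^-\cap P=1$, we get $a=0$.

(2) The tangent space to the scheme of compatible reductions at the canonical one is $H^0$ of a complex filtered by the $\cC_j$ with $j<0$. So the canonical reduction is an isolated reduced point. It is fixed by all geometric points of $\Aut(\cE,\ph)$, hence by the group scheme.

(3) Lift step by step along the weight filtrations of $N$ and $\frg^*_{\ge0}$. At step $j>0$ the obstruction lies in $H^2(\cC_j)$. If it vanishes, the lifts form a torsor under $H^1(\cC_j)$ and have automorphism group $H^0(\cC_j)$. So the volume of this step is either $0$ or $q^{-\chi(\cC_j)+h^2(\cC_j)}$, and it is the latter if $h^2(\cC_j)=0$.

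By Serre duality, $h^2(\cC_j)=h^0(\cC_{-j})$ and $\chi(\cC_j)=\chi(\cE_L(\frg_j\oplus\frg_{-j}))$. In the parabolic case the dual of $\cC_j$ is $\cC_{-j}(-\tilde x)$. The twist does not change cohomology, because the fibers at $\tilde x$ have no $\mu_{n_0}$-invariants. Multiplying over $j>0$ gives the claim.
\end{proof}

\section{Counting absolutely indecomposable $G$-bundles}

\subsection{Deforming the residue}
Let $p$ be pretty good. Choose homogeneous generators, of degrees $d_i>0$, for the invariant polynomials on $\frg^*$. They define the Hitchin map $h:\cM^\g\to\cA=\bigoplus_iH^0(X,\omega_X(x)^{\otimes d_i})$. The following is proved in the Appendix.

\begin{theorem}\label{th:geom}
The stack $\cM^\g$ is a separated Deligne--Mumford stack of finite type. The map $\phi$ is smooth of relative dimension $2d$, and $h$ is proper.
\end{theorem}

Constancy now follows as in \cite{DGT}. We include a short argument that applies to stacks.

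\begin{prop}\label{p:const}
The sheaves $R^i\phi_!\Ql$ are constant on $V_{\kb}$. Restriction gives $H^*(\cM^\g(0))\cong H^*(\cN^\g)$, and $H^i_c(\cM^\g(0))$ is pure of weight $i$.
\end{prop}

\begin{proof}
Scaling Higgs fields gives a $\Gm$-action which contracts $\cA$ and $V$. The stack $\cN^\g$ is proper and $\Gm$-stable, so $\phi$ vanishes on its points. For a linear subspace $i:V'\to V$, put $\cM_{V'}=\phi^{-1}(V')$. The cohomology of an equivariant complex on $\cA$ equals its stalk at $0$. Proper base change therefore gives $H^*(\cM_{V'})\cong H^*(\cN^\g)$. In particular $H^*(\cM^\g)\cong H^*(\cM_{V'})$.

Let $K$ be the cone of the adjunction map $R\Gamma(\cM^\g)\otimes\Ql\to R\phi_*\Ql$. As $\phi$ is smooth, the Thom isomorphism identifies $R\Gamma(V',i^!-)$ of this map with the restriction just considered, up to shift and twist. Hence $R\Gamma(V',i^!K)=0$.

Apply this to a line $V'$ and to $0$. We get $R\Gamma(V'\setminus0,i^!K)=0$. Over $V'\setminus0$ the action trivializes $\phi$, so the cohomology sheaves of $i^!K$ there are extensions of constant sheaves. The lowest nonzero one would have a nonzero section. Thus all costalks of $K$ vanish, and $K=0$. By Verdier duality $R\phi_!\Ql$ is constant.

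Finally, $H^i(\cM^\g(0))\cong H^i(\cN^\g)$ has weights $\ge i$ by smoothness and $\le i$ by properness. Poincar\'e duality gives the purity of $H^*_c$.
\end{proof}

\subsection{Proof of Theorem \ref{th:A}}
Suppose first that $q>\#W\cdot p^{\dim T}$, and take $\la_w$ from Lemma \ref{l:sel}. By constancy, the trace of $\Fr\circ w$ on \eqref{eq:action} can be computed on the fiber over $\la_w$. There stability is automatic, and the map forgetting the flag has fibers $\cB^{\la_w}_{\res\ph}$. The trace formula gives
\begin{equation}\label{eq:trace}
\Tr(\Fr\circ w,H_c^*(\cM^\g(0)))=\#C_G(k)\int_{\cE\in\Bun_G^\g(k)}\ \sum_{\ph}S_w^*(\res_x\ph,\la_w),
\end{equation}
where $\ph$ runs over $H^0(X,\cE(\frg^*)\otimes\omega_X(x))$. Only finitely many $\cE$ contribute, since $\cM^\g$ is of finite type.

Fix $\cE$ and a trivialization of $\cE_x$. Let $\frh$ be the image of $\aut(\cE)\to\frg(k)$. By Serre duality the residues fill out $\frh^\perp$, and each is attained $q^{(g-1)\dim G}\#\aut(\cE)$ times. Summing \eqref{eq:FT} over $v\in\frh^\perp$ shows that the inner sum in \eqref{eq:trace} equals
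\[
\sgn(w)\,q^{d-\dim C_G}\sum_{a\in\aut(\cE)}\kappa_w(a(x)).
\]
Averaging against $\sgn$, we obtain
\[
\Tr(\Fr,H_c^*(\cM^\g(0))\sg)=q^d\,\frac{\#C_G(k)}{q^{\dim C_G}}\int_{\Bun_G^\g(k)}\ \sum_{a\in\aut(\cE)}\xi(a(x)).
\]
The group $\Aut(\cE)$ is smooth, and evaluation at $x$ embeds its tori in $G$. By Lemmas \ref{l:tori} and \ref{l:sel}, the last sum is $\#\aut(\cE)$ if $\cE$ is absolutely indecomposable, and $0$ otherwise. Now \eqref{eq:mass}, with $\delta=0$, gives the first equality of the theorem.

For arbitrary $q$, we have thus proved that equality over $k_n=\FF_{q^n}$ for all large $n$. We claim that there are integers $m_i$ and nonzero numbers $\beta_i$ with
\[
\#\AI^\g_{G,X}(k_n)=\sum_im_i\beta_i^n\qquad\text{for all }n\ge1.
\]
By Lemma \ref{l:trunc}, the indecomposable locus is obtained from an open substack of finite type by removing the images of finitely many finite type stacks of $L$-bundles, $L\ne G$. So it is constructible, and it is stable under Frobenius. Stratify it by gerbes over algebraic spaces of finite type over $k$ \cite[Tag 06RC]{Stacks}. The $k_n$-points of these spaces are the geometric isomorphism classes fixed by $\Fr^n$. Every such class descends to $k_n$: an isomorphism with the Frobenius twist is defined over a finite field, so its norm has finite order and it is a descent datum. The claim now follows from the trace formula.

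The cohomological side has the same form. Two such sequences that agree for large $n$ agree for all $n\ge1$, which proves the first equality. For the second, Poincar\'e duality and Proposition \ref{p:const} give $H_c^{4d-i}(\cM^\g(0))\cong H_i(\cN^\g)(-2d)$, and the actions of $W$ and $\Fr$ are transported along this isomorphism. \qed

\subsection{Counting with semistable Higgs bundles}
We need a standard fact from Ehrhart theory. Call a function on a real vector space \emph{periodic} if it is supported on a lattice and invariant under a sublattice of finite index.

\begin{lemma}\label{l:Ehr}
Let $f$ be periodic, and let $\Omega$ be a finite disjoint union of relatively open rational simplices. For sufficiently divisible $n>0$, the sum $\sum_{\mu\in n\Omega}f(\mu)$ is a polynomial in $n$ with constant term $\chi_c(\Omega)f(0)$.
\end{lemma}

\begin{proof}
We may assume that $\Omega$ is one simplex, whose vertices $v_0,\dots,v_b$ are periods. Each $(\mu,n)$ with $\mu\in n\Omega$ is uniquely $(\mu',n')+\sum m_i(v_i,1)$, with integers $m_i\ge0$ and $(\mu',n')\in\sum(0,1]\cdot(v_i,1)$. So the sum is $\sum_{(\mu',n')}f(\mu')\binom{n-n'+b}{b}$, where $1\le n'\le b+1$. At $n=0$ only $n'=b+1$ contributes. Then $\mu'=\sum v_i$, and the contribution is $(-1)^bf(0)$.
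\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We are in the plain case. For a $k$-Levi subgroup $L$ and $\mu\in\fra_L^{\Fr}$, consider the $L$-bundles over $k$ of slope $\mu$ whose induced bundle lies in $\Bun_G^\g$. Let $a_L(\mu)$ be the integral of $\#\aut(\cE_L)$ over the absolutely indecomposable ones. Let $h_L(\mu)$ be $q^{-D_L}$ times the volume of the semistable Higgs bundles over them, so that $h_L(0)=h_L$.

These numbers are finite by Lemma \ref{l:trunc}. They are periodic in $\mu$, as one sees by twisting with $C_L$-bundles induced from line bundles by $k$-rational cocharacters in the coroot lattice. Since $\Pi$ is $W$-invariant, it determines a polytope in each $\fra_L$. For large $n$ put
\[
I_n=\int_{\cE\in\Bun_G^\g(k),\ \nu(\cE)\in n\Pi}\#\aut(\cE).
\]

Each $\cE$ carries $q^{D_G}\#\aut(\cE)$ Higgs fields. By Lemma \ref{l:trunc}(2), $q^{D_G}I_n$ is therefore the volume of the Higgs bundles with $\nu(\cE,\ph)\in n\Pi$. Canonical reductions descend to $k$ by uniqueness. So Lemmas \ref{l:HN} and \ref{l:strata} give
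\begin{equation}\label{eq:I1}
I_n=\sum_{P=LN}\ \sum_{\mu\in n\Pi\cap(\fra_P^+)^{\Fr}}h_L(\mu),
\end{equation}
where $P$ runs over the standard $k$-parabolics.

On the other hand, Lemma \ref{l:Hua} writes $I_n$ as the integral of $\#\aut(\cE)^A$ over pairs $(\cE,A)$, with $A$ a maximal $k$-torus of $\Aut(\cE)$. The class of embeddings $j:A\to G$ from \S\ref{ss:aut} is defined over $k$, and is a homogeneous space with connected stabilizers. By Lang's theorem its $k$-points form one $G(k)$-orbit, of size $\#G(k)/\#L(k)$, where $L$ is the centralizer of $jA$. A triple $(\cE,A,j)$ is the same as a $k$-Levi subgroup $L$ with an absolutely indecomposable $L$-bundle. With Lemma \ref{l:trunc}(3) we get
\begin{equation}\label{eq:I2}
I_n=\sum_L\frac{\#L(k)}{\#G(k)}\sum_{\mu\in n\Pi\cap\fra_L^{\Fr}}a_L(\mu).
\end{equation}

The set $\Pi\cap\fra_L^{\Fr}$ is compact and convex, so it has $\chi_c=1$. For $P\ne G$, the set $\Pi\cap(\fra_P^+)^{\Fr}$ is radially a product with $(0,1]$, so it has $\chi_c=0$. Comparing constant terms by Lemma \ref{l:Ehr} gives
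\[
h_G(0)=\sum_L\frac{\#L(k)}{\#G(k)}\,a_L(0).
\]
Together with \eqref{eq:mass} this is (1). If $p$ is pretty good then $\delta=0$, which gives \eqref{eq:B}. Apply \eqref{eq:B} to every $L$ and every component of $\Bun_L^\g$ defined over $k$. M\"obius inversion then gives \eqref{eq:Binv}.

For (3), note that $G$ acts on $\frg'$ through $G^{\mathrm{ad}}$, and that $\frg'_j=\frg_j$ for $j\ne0$. Lemmas \ref{l:HN} and \ref{l:trunc} use only the nonzero weights of the coefficient module, so they hold for $\frg'^*$-valued fields. So does Lemma \ref{l:strata}: the $\cC_j$ have the same terms, and we apply Lemma \ref{l:exp} to $G'$, which has the same unipotent radicals.

Over $\kb$ the adjoint bundle $\cE^{\mathrm{ad}}$ lifts to a $G'$-bundle $\cE'$, because $H^2(X_{\kb},\Gm)=0$. As $p$ is pretty good for $G'$, we have $h^0(\cE(\frg'))=\dim\Aut(\cE')$. Moreover $\dim\Aut(\cE)=\dim\Aut(\cE^{\mathrm{ad}})+\dim ZG$, and likewise for $\cE'$. Indeed, the obstruction to lifting an automorphism of $\cE^{\mathrm{ad}}$ lies in $H^1_{\mathrm{fppf}}(X_{\kb},ZG)$. This embeds in a power of the Picard scheme, so the obstruction vanishes on the connected affine group $\Aut(\cE^{\mathrm{ad}})^\circ_{\mathrm{red}}$.

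By Serre duality, $\cE$ therefore carries $q^{D_G+g(\dim G'-\dim G)}q^{\dim\Aut(\cE)}$ fields with values in $\frg'^*$. Now repeat the proof with the integrand $q^{\dim\Aut(\cE)}$ in $I_n$, using the first formula of Lemma \ref{l:Hua}.
\end{proof}

\section{The remaining primes}

We prove Theorem \ref{th:C}. We have shown that (a) implies (b) and (c). Assume from now on that $G$ is semisimple and that $p$ is not pretty good. We enlarge $k$ freely, and take $G$ split.

\subsection{Bundles with finite monodromy}

\begin{lemma}\label{l:ex}
Let $H\subset G_{\kb}$ be a smooth subgroup. On some curve there is an $H$-bundle whose induced $G$-bundle has automorphism group scheme $Z_G(H)$.
\end{lemma}

\begin{proof}
The group $H(\kb)$ is an increasing union of finite groups. So $Z_G(\Gamma)=Z_G(H)$ for some finite $\Gamma\subset H(\kb)$. By \cite[Proposition 15]{Se}, $\Gamma$ acts freely on a connected smooth projective curve $Y$. Take the bundle on $Y/\Gamma$ induced from $Y$. Its automorphisms as a $G$-bundle, over any base, are the equivariant maps $Y\to G$, and these are constant along $Y$.
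\end{proof}

\subsection{Failure of (c)}
Suppose that $p$ is good. Then $p$ divides the determinant of the Cartan matrix. Let $H$ be generated by $T$ and a lift of a Coxeter element $w$; compare \cite{Her}. The group scheme $Z_G(H)=T^w$ is finite of order $\det(1-w)$, which is that determinant. So Lemma \ref{l:ex} gives an indecomposable bundle with $\delta>0$. By Theorem \ref{th:B}(1), the left side of \eqref{eq:B} exceeds the right side.

Suppose that $p$ is bad, and let $X$ be an ordinary elliptic curve. Semistable bundles on $X$ are strongly semistable \cite{Sun}. Hence the vector bundles attached to them by irreducible representations are semistable \cite[Theorem 3.23]{RR}. It follows, as in \cite[\S6.1]{JY}, that $H^1(\cE_L(\frg_j))=0$ for $j>0$ and any canonical reduction. So canonical reductions split, and indecomposable bundles for any reductive group are semistable.

By \eqref{eq:ind} and the argument for \eqref{eq:I2}, the right side of \eqref{eq:B} is then the integral of $q^{\dim\Aut(\cE)}$ over the semistable bundles in $\Bun_G^\g(k)$. Every Higgs field on a semistable bundle is semistable. So the left side is at least the integral of $\#\aut(\cE)$ over the same groupoid. It suffices to find one indecomposable bundle with $\delta>0$.

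Choose a simple root with coefficient $p$ in the highest root of its factor. The roots in which its coefficient is divisible by $p$ define a semisimple subgroup $H\supset T$ with $ZH/ZG\cong\mu_p$. For large $n$, choose a homomorphism
\[
\varrho:X[p^n]\cong\mu_{p^n}\times\ZZ/p^n\longrightarrow H
\]
which maps $\mu_{p^n}$ into $ZH$ and onto $ZH/ZG$, and maps $1\in\ZZ/p^n$ to a regular unipotent element $u$ of $H$. Induce the torsor $[p^n]:X\to X$ along $\varrho$. The automorphism group of the resulting $G$-bundle is $Z_G(\varrho)$. Its identity component lies in $Z_H(u)$, so it contains no nontrivial torus. It does contain a copy of $\mu_p$ from $ZH$. Hence it is not smooth, and (c) fails.

\subsection{Failure of (b)}
Fix any generic $\theta$, and put $Q(\la)=q^{-D_G}\int_{\cM^\g(\la)(k)}1$. If (b) holds, then $Q$ is constant on $\frt^*(k)$ for every $k$. We show that it is not.

First note that $\cM^\g(0)$ is nonempty if $g\ge1$. Indeed, the canonical reduction of an unstable bundle has $\chi(\cE_P(\frg/\frp))\le\deg\cE_P(\frg/\frp)<0$. So such reductions move in families of dimension less than $D_G$, and the general bundle is stable.

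If $ZG$ is not smooth, then $\frs(\cE)\supset\Lie ZG\ne0$ for all $\cE$. By \eqref{eq:res}, $Q(\la)=0$ for general $\la$, and we are done. So assume that $ZG$ is smooth. Then $\xco(T)\otimes\FF_p$ is the coweight lattice modulo $p$.

\subsubsection{Choice of a hyperplane}
Take a simple factor for which $p$ is not pretty good. In it, choose $t\in\xco(T)\otimes\FF_p$ as follows.
\begin{itemize}
\item In type $A_{n-1}$ with $p\mid n$, take $t=(1,2,\dots,n)$. It spans the fixed space of the $n$-cycle.
\item In types $B,C,D$ with $p=2$, take a minuscule coweight that is $W$-conjugate to its negative.
\item In the exceptional types, take the fundamental coweight of a simple root with coefficient $p$ in the highest root $\tilde\alpha$. For $p=2$, take the one equal to $\tilde\alpha^\vee$.
\end{itemize}
Let $H$ be the centralizer of the subgroup $\mu_p\subset T$ defined by $t$. It is smooth, with roots $\Phi_H=\{\beta:\beta(t)=0\}$. In each case $Z_G(H)$ is a finite subgroup scheme of $T$ with Lie algebra $kt$. Lemma \ref{l:ex}, with the flag given by $B$, provides a pointed curve and an indecomposable flagged bundle with $\frs(\cE)=kt$. We use this curve and the component of this bundle.

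Choose $\la$ nonzero on all nonzero elements of $\xco(T)\otimes\FF_p$, and $\la'$ vanishing on exactly the subgroup $\FF_pt$. By \eqref{eq:res}, $Q(\la)=\int_{\frs(\cE)=0}\#\aut(\cE)$. Let $\Xi>0$ be the integral of $\#\aut(\cE)$ over the absolutely indecomposable $\cE$ with $\frs(\cE)=kt$. We claim that
\begin{equation}\label{eq:jump}
Q(\la')\ge Q(\la)+\Xi-\Delta,\qquad
\Delta=\sum_Pq^{-D_L}\int_{(\cE_L,\ph_L)}\bigl(q^{\varepsilon(\cE_L,\ph_L)}-1\bigr).
\end{equation}
Here $P\supset T$ runs over the maximal parabolics with $\Lie C_L=kt$. The integral is over the $L$-Higgs bundles of type $\theta$ in the class $\g$ with residue $\la'$ and slope in $\fra_P^+\cap n\Pi$, for a fixed large $n$.

To prove this, integrate $\#\aut(\cE)$ over the bundles with $\frs(\cE)\subset kt$ and $\nu(\cE)\in n\Pi$. The indecomposable ones contribute $Q(\la)+\Xi$. For the others, a maximal torus $A\subset\Aut(\cE)$ embeds in $T$ with Lie algebra $kt$. It gives a reduction $\cE_L$ to a maximal Levi subgroup $L\supset T$. We have $\frs(\cE_L)=\frs(\cE)$, since evaluation is $A$-invariant. By genericity, $\mu(\cE_L)\in\fra_P^+$ for exactly one $P$ with Levi subgroup $L$. By Lemmas \ref{l:Hua} and \ref{l:trunc}(3), the decomposable bundles contribute at least
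\[
\Sigma=\sum_P\int_{\frs(\cE_L)=kt,\ \mu(\cE_L)\in\fra_P^+\cap n\Pi}\#\aut(\cE_L).
\]
On the other hand, by \eqref{eq:res} and Lemma \ref{l:trunc}(2), the whole integral is $q^{-D_G}$ times the volume of the Higgs bundles with residue $\la'$ and $\nu(\cE,\ph)\in n\Pi$. The stable ones contribute $Q(\la')$. The canonical reduction of an unstable one has $\Lie C_L=kt$, by \S\ref{ss:setup}. By Lemma \ref{l:strata}(3) and \eqref{eq:res} for $L$, the unstable ones contribute at most $\Sigma+\Delta$. This proves \eqref{eq:jump}.

\subsubsection{The error term}
In the classical types every $P$ that occurs has $\frn=\frg_1$. In type $A$ this holds for all maximal parabolics. In types $B,C,D$ the inclusion $\Phi_L\subset\Phi_H$ forces $L=H^\circ$. So $\Delta=0$ by Lemma \ref{l:strata}(1).

In the exceptional types, let $t_\alpha$ be the class of $\alpha^\vee$ modulo $p$; it is nonzero. For $j<0$ we have $H^0(\cC_j)=0$ in each of two situations.
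\begin{enumerate}
\item[(i)] $\dim\frg_j=1$. Then $\cE_L(\frg_j)$ is a line bundle of negative degree.
\item[(ii)] No root $\alpha$ of $\frg_j$ has $t_\alpha\in\FF_pt$. Then the differential of $\cC_j$ at $\tilde x$ is diagonal, with nonzero entries $\pm\la'(t_\alpha)$.
\end{enumerate}
Suppose that $t_\alpha\in\FF_pt$ for a root $\alpha$ of $\frg_j$. Then $\Phi_H=\{\beta:p\mid\langle\beta,\alpha^\vee\rangle\}$. If $p$ is odd, then apart from the case $(G_2,3)$ this says $\Phi_H=\alpha^\perp$. That is impossible, as $\Phi_H$ has full rank.

If $p=2$, then $\alpha$ lies in $\Phi_H$ and has only even Cartan integers $\langle\beta,\alpha^\vee\rangle$ there. In the chosen factor, $\Phi_H$ is the product of $A_1$ with one of $A_1,C_3,A_5,D_6,E_7$. So $\alpha$ spans a factor $A_1$ of $\Phi_H$, and is orthogonal to $\Phi_L\subset\Phi_H$. The grading is therefore proportional to $\alpha^\vee$. Every root $\beta$ of $\frg_j$ has $\langle\beta,\alpha^\vee\rangle=2$, hence lies in $\Phi_H$, hence equals $\alpha$. We are in situation (i).

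Thus $\Delta=0$ and $Q(\la')>Q(\la)$, except possibly for $G_2$ with $p=3$.

\subsubsection{The case of $G_2$ and $p=3$}
A factor $G_2$ is a direct factor, and $\cM^\g$ decomposes accordingly. Our curve has a nontrivial \'etale cover, so $g\ge1$ and the other factor is nonempty. We may therefore assume $G=G_2$. We compare $\Delta$ and $\Xi$ as $q\to\infty$.

Here $H=\SL_3$ and $L\cong\GL(\frg_{-1})=\GL_2$. The piece $\frg_{-2}$ is of kind (i), and $\frg_{-3}$ is of kind (ii). So $\varepsilon\le h^0(\cV)$, where $\cV=\cE_L(\frg_{-1})$ has rank $2$ and negative degree. No line subbundle $\cV_1$ is preserved by $\ph_L$, because $\la'\ne0$. Hence
\[
2\deg\cV_1\le\deg\cV+2g-1 .
\]
The sections of $\cV$ generate a subsheaf of rank at most one. So $h^0(\cV)\le g$, and $h^0(\cV)=0$ if $\deg\cV<1-2g$. By Theorem \ref{th:geom} for $\GL_2$, each of the finitely many relevant stacks of pairs $(\cE_L,\ph_L)$ has dimension $2D_L+1$, where $D_L=4g-3$. Thus $\Delta=O(q^{5g-2})$.

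Now consider the $H$-bundles of type $\theta$ with finite automorphism group and $h^0(\cE_H(\frg))=1$. They form an open substack of dimension $8g-5$, nonempty by our choice of curve. Induction to $G$ is fully faithful on it, since $\cE_H$ is recovered from the unique element of $\aut(\cE)$ that evaluates to $t$. The induced bundles are indecomposable, with $\frs(\cE)=kt$ and $\#\aut(\cE)=q$. So $\Xi\ge(1+o(1))q^{8g-4}$. Since $8g-4>5g-2$, we get $Q(\la')>Q(\la)$ for large $q$. This completes the proof of Theorem \ref{th:C}. \qed

\appendix

\section{Properties of the stable parabolic Hitchin fibration}

We prove Theorem \ref{th:geom}. We work over $\kb$, in the parabolic case, with $p$ pretty good. Valuative criteria are tested on $R=\kappa[\![\pi]\!]$, where $\kappa\supset\kb$ is algebraically closed, and $K$ is the fraction field of $R$.

\subsection{Reductions in families}\label{a:Quot}
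Let $\nu\in\fra_P^+$ be rational and nonzero, and let $\chi$ be a character that is a positive multiple of $(\nu,-)$. Embed $G/P$ in the projective space of the Weyl module $U$ of highest weight $\chi$. For a family of Higgs bundles over $S$, consider the invertible subsheaves of $\cE(U)$ of degree $b$ that generically define a compatible reduction. They form a closed subspace $\overline Z_b$ of a Quot space \cite{OS}, proper over $S$. Compatible reductions of degree $b$ form an open subspace $Z_b$. Saturating a point of the complement gives a compatible reduction of larger degree.

It follows that semistability is open, in any characteristic. So $\cM^\g$ is of finite type by Lemma \ref{l:trunc}. It also follows that a compatible filtration specializes to one of at least the same degree, and that in case of equality it extends over the family.

\subsection{Separatedness}
This is the argument of \cite[\S A.3]{JY}, shortened by working on $\cX$. Take two families of stable Higgs bundles over $R$ and an isomorphism $\iota:(\cE,\ph)_K\to(\cE',\ph')_K$. Trivialize both bundles over the completed local ring at the generic point of the special fiber. By the Cartan decomposition we may assume that $\iota=\pi^\eta$ there. If $\eta$ is central, then $\pi^{-\eta}\iota$ extends in codimension one, hence everywhere. This is what we need, since $C_G$ has been removed.

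Suppose that $\eta$ is not central. Both $\ph$ and $\ph'=\Ad^*(\pi^\eta)\ph$ are integral. So the special fibers have compatible reductions $\cE_P$ and $\cE'_{P^-}$. Let $\chi$ be a character of $L/C_G$ that is a negative multiple of $(\eta,-)$, and let $U$ be irreducible with extremal weight $\chi$. Then $\chi$ is the unique weight of $U$ on which $\eta$ is minimal. Hence $\pi^{-\langle\chi,\eta\rangle}\iota$ extends to a map $\cE(U)\to\cE'(U)$. On the special fiber it induces a nonzero map $\cE_P(\chi)\to\cE'_{P^-}(\chi)$. By stability the source has positive degree and the target has negative degree, a contradiction.

\subsection{Deligne--Mumford property and smoothness}
The stabilizers of $\cM^\g$ are affine and proper, hence finite. They are smooth by Proposition \ref{p:smooth}. So $\cM^\g$ is Deligne--Mumford.

Using level structures of high order at $x$, write a bounded open part of the stack of flagged bundles as $[Y/H]$. Here $Y$ is smooth, and $H$ is a finite-dimensional quotient of the Iwahori group. Parabolic Higgs bundles form $[\mathsf m^{-1}(\frt^*)/H]$, where $\mathsf m:T^*Y\to\frh^*$ is the moment map, and $\phi$ is induced by $\mathsf m$.

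Since $C_G$ acts trivially on $Y$, the map $\mathsf m$ lands in $(\frh/\frz)^*$. The image of $d\mathsf m$ is the annihilator of the infinitesimal stabilizer, which is $\frz$ at stable points. So $\mathsf m$ is smooth onto $(\frh/\frz)^*$ at those points. Hence $\phi$ is smooth, of relative dimension $2(\dim Y-\dim H+\dim C_G)=2d$.

\subsection{Semistable reduction}
We follow the method of Langton \cite{La} and Heinloth \cite{He1}; see \cite[\S6]{AHLH} for a general form.

\begin{prop}\label{p:Langton}
Let $(\cE,\ph)$ be a Higgs bundle over $R$ with stable generic fiber. After a finite extension of $R$, the generic fiber has an extension with stable special fiber.
\end{prop}

\begin{proof}
The possible values of $|\nu|$ are discrete. So among all extensions, over all finite extensions of $R$, we can choose one for which the vector $\nu$ of the special fiber has minimal length. Suppose that $\nu\ne0$. Let $\eta$ be a cocharacter that is a positive multiple of $\nu$, and let $P$ be its parabolic.

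Choose an affine \'etale cover $U\to\cX_\kappa$, with trivializations of $\cL$ and of the canonical $P$-reduction of the special fiber. Lift the resulting trivialization of $\cE$ to all orders in $\pi$. The formal Higgs bundle is then given by a cocycle $c\in G(\cO(U\times_\cX U)[\![\pi]\!])$ and a field $v\in\frg^*\otimes\cO(U)[\![\pi]\!]$. The cocycle lies in the big cell $N^-LN$, and we use root coordinates on $N^\pm$. The coordinates of $(c,v)$ of negative weight vanish modulo $\pi$.

Let $r$ be the minimum of $\mathrm{val}/|j|$ over the coordinates of weight $j<0$. Then $r\in\frac1m\ZZ_{>0}\cup\{\infty\}$, where $m$ is the least common multiple of the nonzero weights. As the lifted trivialization varies, $r$ stays bounded. Otherwise the space $Z_b$ of \S\ref{a:Quot} containing the canonical reduction would have points over every $R/\pi^n$. Its generic fiber would then be nonempty, contrary to stability. Choose the trivialization with $r$ maximal.

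Conjugating $(c,v)$ by $\pi^{r\eta}$ gives integral data over $\kappa[\![\pi^{1/m}]\!]$. By Grothendieck's existence theorem \cite{Ol} they define a Higgs bundle. It has the same generic fiber, since in each representation $\pi^{r\eta}$ gives an isomorphism with bounded poles, which algebraizes. Let $(\cE',\ph')$ be its special fiber. It is given by data $(c',v')$ in $P^-$ and $\frg^*_{\le0}$, with the same Levi quotient $(\cE_L,\ph_L)$ as before.

Conjugation by $\eta(z)^{-1}$ degenerates $(\cE',\ph')$, over the affine line, to the Higgs bundle induced from $(\cE_L,\ph_L)$. The latter has canonical filtration $(\nu,\cE_L\times^LP)$. By \S\ref{a:Quot} and Lemma \ref{l:HN}, $|\nu(\cE',\ph')|\le|\nu|$, and by minimality equality holds. So the canonical filtration of $(\cE',\ph')$ specializes to the canonical filtration of the limit, and extends over the family. At $z=0$ it is everywhere transversal to the $P^-$-reduction. Since $\cX$ is proper, the same holds for nearby $z$, and hence on $\cE'$.

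Thus the canonical reduction of $(\cE',\ph')$ is given on $U$ by $uP$, with $u\in N^-(\cO(U))$. Changing the trivialization by $u$ moves $(c',v')$ into $L$ and $\frl^*$.

A coordinate of $(c',v')$ of weight $j$ vanishes unless $rj\in\ZZ$. So $\mu_m$ acts on $(\cE',\ph')$ through the cocharacter $mr\eta$. By Lemma \ref{l:strata}(2) it preserves the canonical reduction, even when $p\mid m$. Hence the coordinates of $u$ of weight $j$ also vanish unless $rj\in\ZZ$. It follows that $\pi^{-r\eta}u\pi^{r\eta}$ lies in $N^-(\cO(U)[\![\pi]\!])$ and is trivial modulo $\pi$. Changing the trivialization of $\cE$ by this element strictly increases $r$, a contradiction.
\end{proof}

\subsection{Properness of the Hitchin map}
First we show that $\cN^\g$ is proper. Take a $K$-point, viewed as a flagged Higgs bundle on $X_K$. After a finite extension, the bundle is generically trivial. By Lemma \ref{l:exp}(2), we can choose the trivialization so that $\ph$ has positive weights for a cocharacter $\eta$ of $T$. After changing it by a high power of $\pi^\eta$, the field is integral at the generic point of the special fiber of $X_R$.

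Gluing with the trivial bundle extends $(\cE,\ph)$ to the complement of finitely many closed points of $X_R$. The bundle extends over these points \cite[Th\'eor\`eme 6.13]{CTS}, the field extends by normality, and the flag extends by properness of $\cB$. Proposition \ref{p:Langton} now gives a stable extension, which lies in the closed substack $\cN^\g$.

Next, apply Proposition \ref{p:Langton} to the family $(\cE,\pi\ph)$ obtained from a $\kb$-point of $\cM^\g$. It shows that every connected component of $\cM^\g$ meets $\cN^\g$.

Finally we spread properness out by the $\Gm$-action, an idea also used in \cite{FHZ}. Let $M$ be a connected component of the coarse space of $\cM^\g$ \cite{KM}. It is normal and separated, and it suffices to show that it is proper over $\cA$. By Nagata compactification \cite{CLO} and normalization, $M$ is a dense open subspace of a normal space $\overline M$ proper over $\cA$.

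The ring $\Gamma(\overline M,\cO)$ is the integral closure of $\cO(\cA)$ in the graded ring $\Gamma(M,\cO)$. So it is a graded domain, finite over $\cO(\cA)$, and its spectrum has a single point over $0\in\cA$. By Stein factorization, the fiber $\overline M_0$ is connected. It contains $M_0$, which is nonempty, open and proper. Hence $\overline M_0=M_0$, and $M$ is proper over a neighborhood of $0$. The $\Gm$-translates of this neighborhood cover $\cA$, so $h$ is proper. \qed

\begin{thebibliography}{CBvdB}
\bibitem[AHLH]{AHLH} J. Alper, D. Halpern-Leistner, J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).
\bibitem[BS]{BS} V. Balaji, C. S. Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. 24 (2015).
\bibitem[BR]{BR} P. Bardsley, R. W. Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985).
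\bibitem[Be1]{Be1} K. Behrend, \emph{Semi-stability of reductive group schemes over curves}, Math. Ann. 301 (1995).
\bibitem[Be2]{Be2} K. Behrend, \emph{Derived $\ell$-adic categories for algebraic stacks}, Mem. Amer. Math. Soc. 163 (2003).
\bibitem[Bo]{Bo} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[BoSp]{BoSp} A. Borel, T. A. Springer, \emph{Rationality properties of linear algebraic groups II}, T\^ohoku Math. J. 20 (1968).
\bibitem[Ch]{Ch} P.-H. Chaudouard, \emph{Sur le comptage des fibr\'es de Hitchin}, Ast\'erisque 369 (2015).
\bibitem[CTS]{CTS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. 244 (1979).
\bibitem[CLO]{CLO} B. Conrad, M. Lieblich, M. Olsson, \emph{Nagata compactification for algebraic spaces}, J. Inst. Math. Jussieu 11 (2012).
\bibitem[CBvdB]{CBvdB} W. Crawley-Boevey, M. Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. 155 (2004).
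\bibitem[DGT]{DGT} G. Dobrovolska, V. Ginzburg, R. Travkin, \emph{Moduli spaces, indecomposable objects and potentials over a finite field}, arXiv:1612.01733.
\bibitem[FHZ]{FHZ} A. Fernandez Herrero, S. Zhang, \emph{Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.
\bibitem[Ha]{Ha} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven}, Invent. Math. 6 (1968).
\bibitem[He1]{He1} J. Heinloth, \emph{Semistable reduction for $G$-bundles on curves}, J. Algebraic Geom. 17 (2008).
\bibitem[He2]{He2} J. Heinloth, \emph{Bounds for Behrend's conjecture on the canonical reduction}, Int. Math. Res. Not. (2008).
\bibitem[Her]{Her} S. Herpel, \emph{On the smoothness of centralizers in reductive groups}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem[JY]{JY} K. Jakob, Z. Yun, \emph{Counting absolutely indecomposable $G$-bundles}, arXiv:2412.19116.
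\bibitem[KM]{KM} S. Keel, S. Mori, \emph{Quotients by groupoids}, Ann. of Math. 145 (1997).
\bibitem[La]{La} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. 101 (1975).
\bibitem[McN]{McN} G. McNinch, \emph{Nilpotent orbits over ground fields of good characteristic}, Math. Ann. 329 (2004).
\bibitem[MS]{MS} S. Mozgovoy, O. Schiffmann, \emph{Counting Higgs bundles and type $A$ quiver bundles}, Compos. Math. 156 (2020).
\bibitem[Nam]{Nam} G. Nam, \emph{Absolutely indecomposable quasi-parabolic $G$-bundles and the multiplicity of irreducible characters}, arXiv:2605.26963.
\bibitem[Ol]{Ol} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. 198 (2005).
\bibitem[OS]{OS} M. Olsson, J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003).
\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984).
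\bibitem[Sch]{Sch} O. Schiffmann, \emph{Indecomposable vector bundles and stable Higgs bundles over smooth projective curves}, Ann. of Math. 183 (2016).
\bibitem[Se]{Se} J.-P. Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958.
\bibitem[Sp]{Sp} T. A. Springer, \emph{The Steinberg function of a finite Lie algebra}, Invent. Math. 58 (1980).
\bibitem[SS]{SS} T. A. Springer, R. Steinberg, \emph{Conjugacy classes}, Lecture Notes in Math. 131, Springer, 1970.
\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.
\bibitem[St]{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).
\bibitem[Sun]{Sun} X. Sun, \emph{Remarks on semistability of $G$-bundles in positive characteristic}, Compositio Math. 119 (1999).
\bibitem[Yu]{Yu} H. Yu, \emph{Comptage des syst\`emes locaux $\ell$-adiques sur une courbe}, Ann. of Math. 197 (2023).
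\end{thebibliography}

\end{document}
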